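\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\San}{\mathcal S_1^{(2)}}
\newcommand{\Sgeo}{\mathcal S_1^{(2),geo}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
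\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title{Sobolev traces and the $\ell^2$ structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benameur and Roy that identifies the
geometric and analytic $\ell^2$ structure groups of a discrete group. After
order reduction, the Atiyah--Patodi--Singer boundary problem is itself an
element of the structure algebra, and its polar decomposition yields bordism
invariance. No Calder\'on projector, invertible double or unique continuation
theorem is needed. We also correct the coefficient group when the group von
Neumann algebra is not a factor. We then recover the $\ell^2$ rho morphism on
the Higson--Roe structure group and compute it on metrics of positive scalar
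curvature and on homotopy equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a Dirac operator on a closed odd dimensional manifold, and let
$\wt D$ be its lift to a Galois covering with countably infinite group
$\Gamma$. The spectral asymmetry of $D$ is measured by the invariant $\eta(D)$
of Atiyah, Patodi and Singer \cite{APS}. Using Atiyah's trace $\tau$
\cite{At}, Cheeger and Gromov \cite{CG} defined
\[
\eta_{(2)}(\wt D)=\int_0^\infty\tau(\wt De^{-t\wt D^2})\frac{dt}{\sqrt{\pi t}},
\qquad \rho_{(2)}(D)=\eta_{(2)}(\wt D)-\eta(D).
\]
When the maximal assembly map $\mu_\Gamma:K_*(B\Gamma)\to K_*(C^*\Gamma)$ is
bijective, Keswani \cite{K2} showed that $\rho_{(2)}$ is rigid. For instance,
for the signature operator it is a homotopy invariant.

Higson and Roe \cite{HR} explained the analogous facts for finite dimensional
representations by means of a structure group $\mathcal S_1(\Gamma)$, which
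vanishes when $\mu_\Gamma$ is bijective. Benameur and Roy \cite{BR} treated the
$\ell^2$ case. They introduced an analytic group, which receives a map from
$\mathcal S_1(\Gamma)$, and a geometric group, on which $\rho_{(2)}$ defines a
morphism. Their main theorem says that these two groups are isomorphic. Our
purpose is to simplify its proof.

We now state the result. Let $R_\Gamma$ be the $K_0$ group of the
$\tau$-compact operators. Both structure groups can be defined with
coefficients in any quotient $R$ of $R_\Gamma$, such as the quotient $\R$ given
by the trace. Write $\chi_\geq$ for the characteristic function of
$[0,\infty)$.

\begin{main}[Theorems \ref{well} and \ref{iso}]
For every $\Gamma$ and every quotient $R$ of $R_\Gamma$, the assignment
\[
(M,S,f,D,x)\longmapsto f_*[\chi_\geq(\wt D),\chi_\geq(D)]+[x]
\]
respects equivalence of geometric cycles and induces an isomorphism
$\Sgeo(\Gamma;R)\to\San(\Gamma;R)$.
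\end{main}

In \cite[Lemma A.1]{BR} the group $R_\Gamma$ is identified with $\R$. Under
this identification the Main Theorem is exactly \cite[Theorems 4.8 and
4.17]{BR}. The identification is valid when the von Neumann algebra
$\mathcal N\Gamma$ is a factor, but not in general, and for $\Gamma=\Z$ the
literal statement of \cite{BR} fails (Appendix \ref{app}). Our formulation
contains both natural repairs, for all $\Gamma$. For $R=R_\Gamma$ the analytic
group is that of \cite{BR}, unchanged. For $R=\R$ the geometric group is
unchanged, and in the analytic group $\tau$-compact projections of equal trace
are identified, as is intended there.

The difficulty lies in bordism invariance. Suppose that $M=\partial W$. The
proof in \cite{BR}, modelled on \cite{HR} and \cite{BDT}, compares
$P=\chi_\geq(D)$ with the projection onto the space of all $L^2$ solutions of
the Dirac equation on $W$. On the covering this requires a Carleman estimate,
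unique continuation, invertibility of the double, the Calder\'on projector and
boundary values in $H^{-1/2}$; see \cite[\S4.3, Appendices B and C]{BR} and
\cite{An}. We never consider that solution space. We use the operator
\[
u\longmapsto\big(D_W^+u,\;P(u|_M)\big),\qquad
H^1(W)\longrightarrow L^2(W)\oplus PH^{1/2}(M),
\]
whose index is the APS index. Its domain carries no boundary condition, so
smooth functions act on it. Once the Sobolev spaces are identified with $L^2$
spaces, the operator belongs to the structure algebra. Hence
$[1]-[1]-[P]$ is the class of its index, and $[1]=0$. The one estimate involved,
Lemma \ref{order}, is also what shows that $P$ defines a class at all.

Besides basic Sobolev theory and $K$-theory, the proof of the Main Theorem
quotes three results, all of which are also used in \cite{BR}: Paschke duality,
the equality of geometric and analytic $K$-homology, and the Fredholm property
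of the APS problem on a \emph{compact} manifold. It uses no index formula and
no result of \cite{BR}.

Bordism formulae of this kind are known as delocalized APS theorems. They were
proved for invertible boundary operators by Piazza and Schick \cite{PS}, Xie
and Yu \cite{XY1}, Zeidler \cite{Ze} and recently Lyko \cite{Ly}, by reduction
to a cylinder or by Mayer--Vietoris arguments. Deeley and Goffeng \cite{DG} use
such a formula to compare their geometric model with the Higson--Roe group. In
our setting there is no spectral gap. Another route to numerical invariants of
structure classes, through determinants on localization algebras, is due to Xie
and Yu \cite{XY2}.

Several ingredients below are borrowed. The groups and the comparison map come
from \cite{BR}, and the operators $L_\varphi$ from Connes and Skandalis
\cite{CS}. Writing a boundary problem as a column and reducing its order is
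classical, see \cite{BdM}. The resolvent integral is the technique of Baaj and
Julg \cite{BJ}, used also in \cite{BDT}. The use of an Eilenberg swindle and
the argument for bundle modification are those of \cite{HR,BR}. What we add is
the observation that the column itself lies in the structure algebra, and that
this replaces the boundary analysis.

Section \ref{background} contains the estimate. Section \ref{analytic} recalls
the analytic group and proves two $K$-theory lemmas. The Main Theorem is proved
in Section \ref{geometric}. The last two sections are applications: Section
\ref{rho} constructs the morphism $\xi_{(2)}:\mathcal S_1(\Gamma)\to\R$, and
Section \ref{cor} evaluates it and deduces the rigidity theorems. Appendix
\ref{app} discusses $R_\Gamma$.

\section{Background on operators on coverings}\label{background}

Let $\wt X\to X$ be a Galois $\Gamma$-covering of a finite complex. A
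\emph{module} is a separable Hilbert space $H$ with a unital representation of
$C(X)$. Its lift is the Hilbert $\Gamma$-module
\[
\wt H=\mathcal E_X\otimes_{C(X)\otimes C^*\Gamma}(H\otimes\ell^2\Gamma),
\]
where the Mishchenko module $\mathcal E_X$ is the usual completion of
$C_c(\wt X)$. For $\varphi\in C_c(\wt X)$ let
$L_\varphi:H\otimes\ell^2\Gamma\to\wt H$ be the map
$u\mapsto\varphi\otimes u$. Choose finitely many real functions on $X$,
supported in evenly covered open sets, whose squares sum to $1$. Lift each one
to a function $\varphi_i$ on a single sheet. Then
\begin{equation}\label{frame}
L_\varphi^*L_\psi\in C(X)\otimes\C\Gamma,\qquad
\sum_iL_{\varphi_i}L_{\varphi_i}^*=1 .
\end{equation}

Operators upstairs are always $\Gamma$-equivariant. Such an operator is
\emph{$\tau$-compact} if it is a norm limit of operators whose ranges have
closures of finite $\Gamma$-dimension. We write $\sim$ for equality modulo
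compact or $\tau$-compact operators, as appropriate. We abbreviate
$T\otimes1_{\ell^2\Gamma}$ to $T$; it is $\tau$-compact if $T$ is compact.

\begin{definition}
A pair $\bT=(\wt T,T)$ of bounded operators $\wt T:\wt H\to\wt H'$ and
$T:H\to H'$ is \emph{pseudolocal} if
\[
Ta\sim aT\quad(a\in C(X)),\qquad
\wt TL_\varphi\sim L_\varphi T\quad(\varphi\in C_c(\wt X)).
\]
It is \emph{compact} if $\wt T\sim0$ and $T\sim0$.
\end{definition}

Given the first condition, \eqref{frame} shows that the second is equivalent to
\begin{equation}\label{lift}
\wt T\sim\sum_iL_{\varphi_i}TL_{\varphi_i}^* .
\end{equation}
Hence pseudolocal pairs are closed under sums, products, adjoints and norm
limits.

Our main example is $H=L^2(Y,E)$, where $Y$ is a compact Riemannian manifold,
possibly with boundary, with a map to $X$ and a Hermitian bundle $E$. If
$\pi:\wt Y\to Y$ is the induced covering, then
\[
\wt H=L^2(\wt Y,\wt E),\qquad L_\varphi(u\otimes\delta_g)=(g\varphi)\,\pi^*u .
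\]
This formula makes sense for all $\varphi\in C_c(\wt Y)$, and by uniform
approximation it suffices to test pseudolocality on
$\varphi\in C_c^\infty(\wt Y)$. The pairs we test will be given by the same
formula on $Y$ and on $\wt Y$, for an arbitrary covering. For them \emph{only
the second condition needs a proof}, since the first is the second for the
trivial group.

Let $A$ be a connection on $E$ or, if $Y$ is closed, a Dirac operator. In
either case $A$ and $\wt A$ are closed operators on the Sobolev spaces $H^1$,
with no boundary condition. Put
\[
\Lambda=(1+A^*A)^{1/2},\qquad \wt\Lambda=(1+\wt A^*\wt A)^{1/2}.
\]
These are isomorphisms $H^1\to L^2$, and $\Lambda^{-1}$ is compact on $L^2$ by
Rellich's lemma.

\begin{lemma}\label{order}
For $0<s\leq1$ and $\varphi\in C_c^\infty(\wt Y)$, the operator
$\wt\Lambda^sL_\varphi\Lambda^{-s}$ is everywhere defined and bounded, and
$\wt\Lambda^sL_\varphi\Lambda^{-s}\sim L_\varphi$.
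\end{lemma}

\begin{proof}
Put $L=L_\varphi$. By the Leibniz rule, $L$ and $L^*$ preserve $H^1$, and
\[
b_1=\wt AL-LA,\qquad b_2=AL^*-L^*\wt A
\]
are bounded on $L^2$. For $t\geq0$ let $G_t=(\Lambda^2+t)^{-1}$. If $u'=G_tu$
and $w'=\wt G_tw$, then
\begin{align*}
\langle(LG_t-\wt G_tL)u,w\rangle
&=\langle\wt ALu',\wt Aw'\rangle-\langle Au',AL^*w'\rangle\\
&=\langle b_1u',\wt Aw'\rangle-\langle Au',b_2w'\rangle .
\end{align*}
Since $(\wt A\wt G_t)^*=\wt\Lambda\wt G_t(\wt A\wt\Lambda^{-1})^*$, this gives
\[
\wt\Lambda(LG_t-\wt G_tL)
=(\wt\Lambda^2\wt G_t)(\wt A\wt\Lambda^{-1})^*\,b_1\,G_t
-(\wt\Lambda\wt G_t)\,b_2^*\,(A\Lambda^{-1})(\Lambda G_t).
\]
Both terms are $\tau$-compact, because $G_t$ and $\Lambda G_t$ are compact.
Both have norm $O((1+t)^{-1})$, because $\|A\Lambda^{-1}\|\leq1$ and
$\|\Lambda^jG_t\|\leq(1+t)^{j/2-1}$ for $j=0,1,2$, upstairs and downstairs. Now
use
\[
\Lambda^{-s}=\frac{\sin(\pi s/2)}{\pi}\int_0^\infty t^{-s/2}G_t\,dt .
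\]
It shows that $\wt\Lambda(L\Lambda^{-s}-\wt\Lambda^{-s}L)$ is a norm convergent
integral of $\tau$-compact operators. Multiply on the left by the bounded
operator $\wt\Lambda^{s-1}$.
\end{proof}

\begin{corollary}\label{local}
\begin{enumerate}
\item The operator $\wt\Lambda^{-1}$ is $\tau$-compact.
\item If $B$ is a first order differential operator from $E$ to another bundle,
then $(\wt B\wt\Lambda^{-1},B\Lambda^{-1})$ is pseudolocal.
\item If $D$ is a Dirac operator on a closed manifold, then
$\bP_D=(\chi_\geq(\wt D),\chi_\geq(D))$ is pseudolocal, and the spectral
projections of $\wt D$ for bounded sets have finite trace.
\end{enumerate}
\end{corollary}

\begin{proof}
By the lemma, $\wt\Lambda^{-1}L_\varphi\sim L_\varphi\Lambda^{-1}\sim0$, so (1)
follows from \eqref{frame}. Since $\wt BL_\varphi-L_\varphi B$ is bounded, the
lemma also gives
\[
\wt B\wt\Lambda^{-1}L_\varphi\sim\wt BL_\varphi\Lambda^{-1}
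\sim L_\varphi B\Lambda^{-1},
\]
which is (2). For (3) take $A=B=D$. The operator
$2\chi_\geq(D)-1-D\Lambda^{-1}$ is $\Lambda^{-1}$ times a bounded function of
$D$, and so is every spectral projection for a bounded set. The same holds
upstairs, so (1) and (2) apply.
\end{proof}

\section{$\ell^2$ structure algebras}\label{analytic}

\subsection{The analytic structure group}

Let $D^*_{(2)}(X,H)$ be the $C^*$-algebra of pseudolocal pairs on $H$. By
\eqref{lift}, this is the algebra of \cite[Definition 3.9]{BR}. Let $\cJ$ be
the ideal of compact pairs. Again by \eqref{lift}, the map $\bT\mapsto T$
induces an isomorphism
\begin{equation}\label{quot}
D^*_{(2)}(X,H)/\cJ\cong Q^*_H(X),
\end{equation}
where $Q_H^*(X)$ is the commutant of $C(X)$ in the Calkin algebra of $H$. One
sets
\[
\San(\Gamma)=\varinjlim K_0(D^*_{(2)}(X,H)).
\]
The limit is taken over finite subcomplexes $X\subset B\Gamma$ and ample
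modules $H$, operators being extended by zero to larger modules. Every module
is a summand of an ample one. So every pseudolocal projection has a class in
$\San(\Gamma)$, and we omit $f_*$ from the notation.

For ample $H$, Paschke duality \cite[Chapters 5 and 8]{HRbook} states that
$K_{j+1}(Q^*_H(X))\cong K_j(X)$. The $K$-homology class of a Dirac operator
corresponds to $\chi_\geq(D)$ in odd dimensions, and to
$D^+(1+D^-D^+)^{-1/2}$, stabilized by an identity, in even dimensions. Moreover
$K_0(\cJ)=R_\Gamma\oplus\Z$. We obtain an exact sequence
\begin{equation}\label{six}
K_0(B\Gamma)\xrightarrow{\partial}R_\Gamma\oplus\Z\xrightarrow{\iota}
\San(\Gamma)\xrightarrow{\kappa}K_1(B\Gamma).
\end{equation}

\begin{lemma}\label{swindle}
The identity pair of any module $H$ has class $[1_H]=0$.
\end{lemma}

\begin{proof}
The modules $H\oplus H^\infty$ and $H^\infty$ are isomorphic, where $H^\infty$
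is the sum of countably many copies of $H$. So
$[1_H]+[1_{H^\infty}]=[1_{H^\infty}]$.
\end{proof}

Taking $H=\C$, supported at a point, gives $\iota([\ell^2\Gamma],1)=0$.

Fix a quotient $R=R_\Gamma/R_0$. A Hilbert $\Gamma$-module $V$ of finite
$\Gamma$-dimension has a class $\dim_RV\in R$. An integer $n$ also denotes the
element $n\dim_R\ell^2\Gamma$ of $R$.

\begin{definition}
Put $\San(\Gamma;R)=\San(\Gamma)/\iota(R_0\oplus0)$. For $x\in R$, let $[x]$ be
the class of $\iota(a,0)$, where $a\in R_\Gamma$ is any lift of $x$.
\end{definition}

Thus $\iota(a,n)=[a-n]$, and \eqref{six} gives an exact sequence
\begin{equation}\label{exact}
K_0(B\Gamma)\xrightarrow{\delta}R\longrightarrow\San(\Gamma;R)
\xrightarrow{\kappa}K_1(B\Gamma),
\end{equation}
where $\delta z=a-n$ if $\partial z=(a,n)$.

\subsection{Indices of pseudolocal pairs}

By the cokernel of an operator we mean the orthogonal complement of its range.
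Upstairs, $\Ind_R$ denotes $\dim_R$ of the kernel minus $\dim_R$ of the
cokernel.

\begin{lemma}\label{index}
Let $\bp,\bq$ be pseudolocal projections and let $\bT=\bq\bT\bp$ be
pseudolocal. Suppose that $T:\Ran p\to\Ran q$ is Fredholm. Then the kernel and
cokernel of $\wt T:\Ran\wt p\to\Ran\wt q$ have finite $\Gamma$-dimension, and
\[
[\bp]-[\bq]=[\Ind_R\wt T-\Ind T].
\]
\end{lemma}

\begin{proof}
By \eqref{quot} there is $\varepsilon>0$ with $\bT^*\bT\geq2\varepsilon\bp$
modulo $\cJ$. Work on the range of $\bp$, and let $\mathbf e$ be the spectral
projection of $\bT^*\bT$ for $[0,\varepsilon]$. It is compact, because it is
dominated by a continuous function of $\bT^*\bT$ that vanishes on
$[2\varepsilon,\infty)$. The partial isometry $\bV$ in the polar decomposition
of $\bT$ agrees with $\bT\max(\bT^*\bT,\varepsilon)^{-1/2}$ on the complement
of $\mathbf e$, so it is pseudolocal. The kernel projection
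$\bp-\bV^*\bV\leq\mathbf e$ is compact. By the same argument for $\bT^*$, so is
the cokernel projection $\bq-\bV\bV^*$. Finally,
$[\bp]-[\bq]=[\bp-\bV^*\bV]-[\bq-\bV\bV^*]$.
\end{proof}

\section{Geometric structures}\label{geometric}

\subsection{Review of the APS problem}

A \emph{chain} is a compact oriented even dimensional Riemannian manifold $W$
with a map to $B\Gamma$, a graded Clifford bundle $S^+\oplus S^-$ and a Dirac
operator $D_W$. The geometric data are assumed to be products near
$M=\partial W$. On a collar with inward coordinate $r$ we then have
$D_W^+=\nu(\partial_r+D)$, where $\nu$ is a unitary bundle map and $D$ is a
Dirac operator on $S=S^+|_M$. Put $P=\chi_\geq(D)$, and let $D_\APS$ be $D_W^+$
with domain
\[
\{u\in H^1(W,S^+):P(u|_M)=0\}.
\]
This operator is Fredholm \cite[\S3]{APS}. Define $\wt D_\APS$ on the covering
in the same way, and set
\[
\ind(W)=\Ind_R\wt D_\APS-\Ind D_\APS\in R.
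\]
The proof of Proposition \ref{bordism} will show that the first term is
defined.

\begin{remark}
In \cite{BR} the boundary condition is imposed on the maximal domain. This
gives the same operator, on $W$ and on $\wt W$. Indeed, by interior regularity
it suffices to consider $u$ supported in the collar. Then
$u_n=\chi_{[-n,n]}(D)u$ satisfies
\[
\|D_W^+u\|^2\geq\|(\partial_r+D)u_n\|^2
=\|\partial_ru_n\|^2+\|Du_n\|^2-\langle Du_n(0),u_n(0)\rangle .
\]
The boundary condition gives $\langle Du_n(0),u_n(0)\rangle\leq0$. Letting
$n\to\infty$ shows that $u\in H^1$.
\end{remark}

\subsection{The geometric $\ell^2$ structure group}

A \emph{cycle} is a tuple $c=(M,S,f,D,x)$. Here $M$ is a closed oriented odd
dimensional Riemannian manifold, $S$ is a Clifford bundle with Dirac operator
$D$, the map $f:M\to B\Gamma$ is continuous, and $x\in R$. Cycles are added by
taking disjoint unions and adding the last entries. With $h=\dim\Ker D$ and
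$\wt h=\dim_R\Ker\wt D$, the opposite cycle is
\[
-c=(M,-S,f,-D,-x+h-\wt h).
\]
The cycle $c$ is a \emph{boundary} if $(M,S,f,D)$ bounds a chain $W$ with
$x=\ind(W)$.

\begin{definition}
$\Sgeo(\Gamma;R)$ is the quotient of the monoid of isomorphism classes of
cycles by the following relations.
\begin{enumerate}
\item \emph{Bordism.} The cycles $c$ and $c'$ are equivalent if $c\amalg-c'$ is
a boundary.
\item \emph{Direct sum.} The disjoint union of two cycles with the same $(M,f)$
is equivalent to their direct sum.
\item \emph{Bundle modification.} Let $\hat M\to M$ be the
$\mathbb S^{2k}$-bundle associated with a principal $SO(2k)$-bundle. Let
$D_\theta$ be the equivariant Dirac operator on $\mathbb S^{2k}$ of \cite{HR}.
It is odd for a grading $\epsilon$, and its kernel is the trivial one
dimensional representation, in even degree. On the product Clifford bundle
$\hat S$ put $\hat D=D\otimes\epsilon+1\otimes D_\theta$, where $D$ is lifted
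horizontally. Then $c$ is equivalent to $(\hat M,\hat S,\hat f,\hat D,x)$,
where $\hat f$ is the pullback of $f$.
\end{enumerate}
\end{definition}

This monoid is a group. Indeed, on the cylinder $M\times[0,1]$ and on its
covering, the spectral theorem reduces the APS problem to an ordinary
differential equation. An element $e^{-rD}v$ of the kernel has $v$ in both the
negative and the positive spectral subspace, so $v=0$. An element
$\nu e^{rD}v$ of the cokernel has $v$ in both the nonnegative and the
nonpositive subspace, which means $v\in\Ker D$. Hence
$\ind(M\times[0,1])=h-\wt h$, and $c\amalg-c$ is a boundary.

The same three relations on triples $(M,S,f)$ define geometric $K$-homology. We
use the following theorem of Baum, Higson and Schick \cite{BHS}, in the
Clifford bundle form due to Keswani \cite[\S2]{K1}:
\begin{equation}\label{BD}
(M,S,f)\mapsto f_*[D]\ \text{ is an isomorphism }\
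K_j^{geo}(B\Gamma)\to K_j(B\Gamma),\quad j=0,1.
\end{equation}

\subsection{Geometric versus analytic}

The \emph{analytic class} of $c=(M,S,f,D,x)$ is
$c_{an}=[\bP_D]+[x]\in\San(\Gamma;R)$.

\begin{theorem}\label{well}
The analytic class induces a morphism $\Sgeo(\Gamma;R)\to\San(\Gamma;R)$.
\end{theorem}

\begin{proof}
The analytic class is additive for disjoint unions and for direct sums. Since
$\chi_\geq(-D)=1-\chi_\geq(D)+\chi_{\{0\}}(D)$, Lemma \ref{swindle} gives
$[\bP_D]+[\bP_{-D}]=[\wt h-h]$. Hence $(-c)_{an}=-c_{an}$. The next two
propositions deal with the remaining relations.
\end{proof}

\begin{proposition}\label{modification}
For a bundle modification, $[\bP_{\hat D}]=[\bP_D]$.
\end{proposition}

\begin{proof}
We follow \cite{HR}. Every step applies on the base and on the covering. Split
$L^2(\hat M,\hat S)=K\oplus K^\perp$ as a $C(M)$-module, where $K$ is the
kernel of $1\otimes D_\theta$. The operator $\hat D$ preserves this splitting,
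and on $K\cong L^2(M,S)$ it is $D$. On $K^\perp$ it is invertible, because
$\hat D^2\geq1\otimes D_\theta^2$. Let $\Phi$ be its sign there.

The fibrewise operator $J=i\epsilon\sgn(D_\theta)$ is a self-adjoint involution
of $K^\perp$. It commutes with $C(M)$, and it anticommutes with $\hat D$, hence
with $\Phi$. So $(\Phi+J)/\sqrt2$ is a pseudolocal unitary that conjugates
$(1+\Phi)/2$ to $(1+J)/2$. The latter is the identity of a submodule, and its
class vanishes by Lemma \ref{swindle}.
\end{proof}

\begin{proposition}\label{bordism}
If $(M,S,f,D)$ bounds a chain $W$, then $[\bP_D]+[\ind(W)]=0$.
\end{proposition}

\begin{proof}
Let $\Lambda=(1+\nabla^*\nabla)^{1/2}:H^1(W,S^+)\to L^2(W,S^+)$ for a
connection $\nabla$, as in Section \ref{background}. On $M$ let
$\lambda=(1+D^2)^{1/2}$.

The restriction $\gamma u=u|_M$ is a bounded surjection from $H^1(W,S^+)$ onto
$\Dom\lambda^{1/2}$. This is the Sobolev trace theorem, whose proof works
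equally on the covering. Namely, for smooth $u$ compactly supported in the
collar,
\[
\|\lambda^{1/2}\gamma u\|^2
=-2\operatorname{Re}\int\langle\partial_ru,\lambda u\rangle\,dr
\leq C\|u\|_{H^1}^2 .
\]
Conversely, if $v\in\Dom\lambda^{1/2}$, then a cutoff of $e^{-r\lambda}v$ is an
$H^1$ extension of $v$, because
$\int_0^\infty\|\lambda e^{-r\lambda}v\|^2dr=\frac12\|\lambda^{1/2}v\|^2$. So
\[
\beta=\lambda^{1/2}\gamma\Lambda^{-1}:L^2(W,S^+)\longrightarrow L^2(M,S)
\]
is bounded and onto, and so is $\wt\beta$.

For $\varphi\in C_c^\infty(\wt W)$ we have
$\wt\gamma L_\varphi=L_\varphi\gamma$. Apply Lemma \ref{order} on $W$ with
$s=1$, and then on $M$ with $s=\frac12$:
\[
\wt\beta L_\varphi\sim\wt\beta\,(\wt\Lambda L_\varphi\Lambda^{-1})
=(\wt\lambda^{1/2}L_\varphi\lambda^{-1/2})\,\beta\sim L_\varphi\beta .
\]
Thus $(\wt\beta,\beta)$ is pseudolocal. By Corollary \ref{local}, so is the
pair $\bT$ given by
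\[
T=\begin{pmatrix}D_W^+\Lambda^{-1}\\ P\beta\end{pmatrix}:
L^2(W,S^+)\longrightarrow L^2(W,S^-)\oplus\Ran P .
\]

The operator $P\beta$ maps onto $\Ran P$, and its kernel is
$Z=\Lambda(\Dom D_\APS)$. With respect to $Z\oplus Z^\perp$ we therefore have
\[
T=\begin{pmatrix}D_\APS\Lambda^{-1}&*\\0&\text{invertible}\end{pmatrix},
\]
and likewise upstairs. So $T$ is Fredholm, and the kernels and cokernels of $T$
and $\wt T$ are isomorphic to those of $D_\APS$ and $\wt D_\APS$. Lemma
\ref{index} shows that $\ind(W)$ is defined and that
\[
[1_{L^2(W,S^+)}]-[1_{L^2(W,S^-)}]-[\bP_D]=[\ind(W)].
\]
The first two classes vanish by Lemma \ref{swindle}.
\end{proof}

\begin{theorem}\label{iso}
The morphism $\Sgeo(\Gamma;R)\to\San(\Gamma;R)$ is an isomorphism.
\end{theorem}

\begin{proof}
Write $(\emptyset,x)$ for a cycle whose manifold is empty. The quotient of
$\Sgeo(\Gamma;R)$ by these cycles is $K_1^{geo}(B\Gamma)$. Indeed, in the
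quotient the entry $x$ and the index condition disappear. Every bordism of
triples carries a Dirac operator of product type extending any given ones on
its boundary. Applied to cylinders, this also shows that the choice of $D$
disappears. Note also that $\kappa(c_{an})=f_*[D]$.

\emph{Surjectivity.} Let $y\in\San(\Gamma;R)$. By \eqref{BD} there is a cycle
$c$ with $\kappa(c_{an})=\kappa(y)$. By \eqref{exact},
$y-c_{an}=[x]=(\emptyset,x)_{an}$ for some $x$.

\emph{Injectivity.} Suppose that $c_{an}=0$. Then $f_*[D]=0$, so by \eqref{BD}
the cycle $c$ is equivalent to some $(\emptyset,x)$, and $[x]=0$. By
\eqref{exact}, $x=\delta z$ with $z\in K_0(B\Gamma)$. By \eqref{BD}, $z$ is the
class of a closed chain $W$. The index map $\partial$ can be computed on any
pseudolocal lift of a representative of $z$. By Corollary \ref{local}, the
operator $D_W^+(1+D_W^-D_W^+)^{-1/2}$ and its counterpart on $\wt W$ form such
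a lift. Hence $x=\Ind_R\wt D_W^+-\Ind D_W^+=\ind(W)$. This says that
$(\emptyset,x)$ is a boundary.
\end{proof}

This completes the proof of the Main Theorem.

\section{The Cheeger--Gromov invariant as a structure morphism}\label{rho}

In this section and the next, $R=\R$. For a cycle $c$ put
\[
\xi(c)=\tfrac12\big(\rho_{(2)}(D)+\wt h-h\big)+x .
\]

\begin{proposition}\label{xi}
The map $\xi$ induces a morphism $\Sgeo(\Gamma;\R)\to\R$.
\end{proposition}

\begin{proof}
It is additive for disjoint unions and direct sums, and $\xi(-c)=-\xi(c)$. The
index formulae of \cite[Theorem 3.10]{APS} and Ramachandran \cite{Ra} read
\[
\Ind D_\APS=\int_W\omega-\frac{\eta(D)+h}2,\qquad
\Ind_\R\wt D_\APS=\int_W\omega-\frac{\eta_{(2)}(\wt D)+\wt h}2,
\]
with the same local form $\omega$. Hence $\xi$ vanishes on boundaries. In a
bundle modification, the restriction of $\hat D$ to $K^\perp$ is invertible and
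is conjugated to its negative by $J$, on the base and on the covering. It
therefore contributes nothing to $\xi$.
\end{proof}

By Theorem \ref{iso} we may regard $\xi$ as a morphism on $\San(\Gamma;\R)$. It
satisfies $\xi[x]=x$.

The maximal Higson--Roe group is
$\mathcal S_1(\Gamma)=\varinjlim K_0(D^*_\Gamma(X,H))$. Here $D^*_\Gamma(X,H)$
consists of the operators on the Hilbert $C^*\Gamma$-module
$\mathcal E_X\otimes_{C(X)\otimes C^*\Gamma}(H\otimes C^*\Gamma)$ that have the
form \eqref{lift} modulo $C^*\Gamma$-compact operators, for some $T$ commuting
with $C(X)$ modulo compact operators. Tensoring with the regular and the
trivial representation gives a $*$-homomorphism
$\alpha:D^*_\Gamma(X,H)\to D^*_{(2)}(X,H)$.

\begin{definition}
The $\ell^2$ rho morphism is
$\xi_{(2)}=\xi\circ\alpha_*:\mathcal S_1(\Gamma)\to\R$.
\end{definition}

\section{Some corollaries}\label{cor}

\subsection{Positive scalar curvature}

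Let $M\to B\Gamma$ be a closed odd dimensional spin manifold of positive scalar
curvature, with spin Dirac operator $D$. By the Lichnerowicz formula, the
operator $\mathcal D$ with Mishchenko coefficients is invertible. So it defines
a class $[\chi_\geq(\mathcal D)]\in\mathcal S_1(\Gamma)$.

\begin{proposition}\label{psc}
$\xi_{(2)}[\chi_\geq(\mathcal D)]=\frac12\rho_{(2)}(D)$.
\end{proposition}

\begin{proof}
The function $\chi_\geq$ is continuous on the spectrum of $\mathcal D$, so
$\alpha(\chi_\geq(\mathcal D))=\bP_D$. Moreover $h=\wt h=0$.
\end{proof}

\subsection{Homotopy equivalences}

Let $F:M\to M'$ be an oriented homotopy equivalence over $B\Gamma$ between
closed odd dimensional manifolds, with signature operators $D$ and $D'$. We
recall the class $[F]\in\mathcal S_1(\Gamma)$ of \cite{HR}; see also
\cite[\S6.2]{BR}.

Let $I$ be an ideal in a unital $C^*$-algebra $\mathcal A$. Suppose that
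$a\in\mathcal A$ is a projection modulo $I$, and that $\sigma$ is a path of
invertibles in $1+I$ from $e^{2\pi ia}$ to $1$. Then $(a,\sigma)$ has a class
in $K_0(\mathcal A)$. This class is natural and homotopy invariant, and it
equals $[a]$ if $a$ is a projection and $\sigma$ is constant
\cite[Lemma 7.4]{HR}.

On $N=M\amalg-M'$ let $B=d+d^*$, and let $\Sigma_0$ be the involution given by
the Hodge star. On even forms, $D_N=iB\Sigma_0=D\oplus-D'$. With Mishchenko
coefficients, $[F]$ is the class of $(a^1,\sigma^1)$, where on even forms
\[
a^s=\tfrac12+\tfrac1\pi\arctan(sD_N),\qquad
\sigma^s_t=(sB-\Sigma_{\min(t,1)})(sB+\Sigma_t)^{-1}\quad(0\leq t\leq2).
\]
Here $\Sigma_t$ is a norm continuous path of duality operators in the sense of
\cite{HR1}, built from $F$. They are bounded, self-adjoint and reverse parity.
We need only the following further properties:
\begin{itemize}
\item $d\Sigma_t+\Sigma_td^*=0$ on $\Dom d^*$, and $B\pm\Sigma_t$ are
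invertible;
\item $\Sigma_t=(e^{\pi it}\oplus e^{-\pi it})\Sigma_2$ for $1\leq t\leq2$.
\end{itemize}

\begin{proposition}\label{signature}
$\xi_{(2)}[F]=\frac12\big(\rho_{(2)}(D)-\rho_{(2)}(D')\big)$.
\end{proposition}

\begin{proof}
Apply $\alpha$, so that all operators become pairs of Hilbert space operators.
As in \cite{K2,HR,BR}, we isolate the harmonic forms by rescaling. Since there
is no spectral gap, the limit $s\to\infty$ will be taken in measure.

\emph{Step 1: $(sB\pm\Sigma_t)^{-1}$ is bounded uniformly in $s\geq1$ and $t$.}
The operator
\[
d_s=\begin{pmatrix}sd^*&0\\ \Sigma_t&sd\end{pmatrix}
\]
has square zero, and $d_s+d_s^*$ is unitarily equivalent to
$(sB+\Sigma_t)\oplus(sB-\Sigma_t)$. The operator $k=d_1^*(d_1+d_1^*)^{-2}$ is
bounded uniformly in $t$, and $d_1k+kd_1=1$. With
$m=\operatorname{diag}(1,1/s)$ we have $d_s=s\,md_1m^{-1}$. So
$k_s=s^{-1}mkm^{-1}$ satisfies $d_sk_s+k_sd_s=1$ and $\|k_s\|\leq\|k\|$.
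Therefore
\[
\|u\|\leq\|k\|\big(\|d_su\|+\|d_s^*u\|\big)\leq\sqrt2\,\|k\|\,\|(d_s+d_s^*)u\| .
\]
In particular, $(a^s,\sigma^s)$ represents $\alpha_*[F]$ for every $s\geq1$.

\emph{Step 2: the limit.} Let $\cI$ consist of the bounded sequences
$(y_s)_{s\in\mathbb N}$ of compact pairs that tend to zero in measure. This
means that $(\tau+\Tr)\chi_{(\varepsilon,\infty)}(|y_s|)\to0$ for every
$\varepsilon>0$. It is a closed ideal in the algebra of bounded sequences of
pairs. Write $\approx$ for equality modulo $\cI$.

Let $\Pi$ be the projection onto $\Ker B$. Fix $t$, and put
$Q_s=(sB+\Sigma_t)^{-1}$ and $\Sigma_t^\circ=\Pi\Sigma_t\Pi$. By Step 1,
$\|BQ_s\|=O(1/s)$. The trace of $\chi_{(0,\varepsilon]}(|B|)$ tends to $0$ with
$\varepsilon$. Hence $(1-\Pi)Q_s\approx0$, and $Q_s\approx\Pi Q_s\Pi$ by
self-adjointness. It follows that
\[
\Pi=\Pi\Sigma_tQ_s\approx\Sigma_t^\circ\,\Pi Q_s\Pi .
\]
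Any weak limit point of $\Pi Q_s\Pi$ is thus an inverse of the self-adjoint
operator $\Sigma_t^\circ$ on $\Ran\Pi$, and
$Q_s\approx(\Sigma_t^\circ)^{-1}\Pi$. On even forms we obtain
\[
a^s\approx a^\infty=\chi_{(0,\infty)}(D_N)+\tfrac12\Pi,\qquad
\sigma_t^s\approx\sigma_t^\infty
=1-(\Sigma_{\min(t,1)}+\Sigma_t)(\Sigma_t^\circ)^{-1}\Pi .
\]

\emph{Step 3: the limit represents $\alpha_*[F]$.} By Steps 1 and 2, the whole
sequence $(a^s,\sigma^s)$ defines a class in $K_0(D^*_{(2)}+\cI)$, using the
ideal $\cJ+\cI$. Here $D^*_{(2)}$ is embedded as the constant sequences. Modulo
$\cI$ this class is the class $c_\infty$ of $(a^\infty,\sigma^\infty)$. The
difference of the two therefore comes from $K_0(\cI)$. Evaluating at $s$ gives
\[
\alpha_*[F]-c_\infty=[\bp_s]-[\bq_s],
\]
for pseudolocal projections with $\bp_s\approx\bq_s$. By Lemma \ref{index} for
$\bT=\bq_s\bp_s$, the right side is $[x_s]$, where $x_s$ is a difference of
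indices. The kernel and cokernel of $\bT$ lie in the $\pm1$ eigenspaces of
$\bp_s-\bq_s$, so $x_s\to0$. But $x_s=\xi[x_s]$ does not depend on $s$. Hence
$\alpha_*[F]=c_\infty$.

\emph{Step 4: computation of $c_\infty$.} The operator $\sigma_t^\infty$ is
triangular with respect to $\Pi$. Its off-diagonal entry vanishes for $t=0,2$,
so a linear homotopy removes it. What remains is $1$ on $\Ker\Pi$. On
$\Ran\Pi$ it is $-1$ for $t\leq1$, and $e^{-\pi it}\oplus e^{\pi it}$ for
$t\geq1$. Move the harmonic part of $a^\infty$ along
$(1-\frac t2)\oplus\frac t2$, for $1\leq t\leq2$, and shorten the path
accordingly. We arrive at the projection
$\chi_{(0,\infty)}(D)\oplus\chi_\geq(-D')$ with the constant path. So
$c_\infty=[\bP_D]-[\wt h-h]+[\bP_{-D'}]$, and
\[
\xi(c_\infty)=\tfrac12\big(\rho_{(2)}(D)-\rho_{(2)}(D')\big)
-\tfrac12(\wt h-h)+\tfrac12(\wt h'-h').
\]
The last two terms cancel, because the ordinary and the $\ell^2$ Betti numbers
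are homotopy invariants \cite{Do}.
\end{proof}

\begin{corollary}[Keswani \cite{K2}; see also \cite{BR}]
Suppose that $\mu_\Gamma$ is an isomorphism. Then $\rho_{(2)}(D)=0$ in
Proposition \ref{psc}, and $\rho_{(2)}(D)=\rho_{(2)}(D')$ in Proposition
\ref{signature}.
\end{corollary}

\begin{proof}
The Higson--Roe exact sequence \cite{HR},
\[
K_0(B\Gamma)\xrightarrow{\mu_\Gamma}K_0(C^*\Gamma)\to\mathcal S_1(\Gamma)\to
K_1(B\Gamma)\xrightarrow{\mu_\Gamma}K_1(C^*\Gamma),
\]
shows that $\mathcal S_1(\Gamma)=0$.
\end{proof}

\appendix

\section{$K$-theory of $\tau$-compact operators}\label{app}

The $\tau$-compact ideal of
$\mathcal M=B(\ell^2\mathbb N)\mathbin{\bar\otimes}\mathcal N\Gamma$ is the
closure of the directed union of the algebras $e\mathcal Me$, where $e$ runs
over the projections of finite trace. So $R_\Gamma$ is the Grothendieck group
of Hilbert $\Gamma$-modules of finite $\Gamma$-dimension. Since $\Gamma$ is
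infinite, $\mathcal N\Gamma$ has no minimal projections, and
$\tau_*:R_\Gamma\to\R$ is onto. If $\mathcal N\Gamma$ is a factor, finite
projections are classified by their trace, and $\tau_*$ is bijective.

For $\Gamma=\Z$ we have $\mathcal N\Gamma=L^\infty(\mathbb S^1)$. Modules are
then classified by their multiplicity functions, so
$R_\Z=L^1(\mathbb S^1;\Z)$. The group $K_0(B\Z)$ is generated by a point, on
which $\delta$ vanishes. Thus \eqref{exact}, with $R=R_\Z$, becomes
\[
0\longrightarrow L^1(\mathbb S^1;\Z)\longrightarrow\San(\Z)\longrightarrow\Z .
\]
The characteristic functions of two complementary half circles both have trace
$\frac12$, but their images in $\San(\Z)$ are different. Moreover $\San(\Z)$
has no nonzero divisible subgroup, whereas $\Sgeo(\Z;\R)$ contains $\R$ by
Proposition \ref{xi}. These two groups are therefore not isomorphic. This is
why the Main Theorem uses the same coefficients on both sides.

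\end{document}
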